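\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\DR}{\mathcal{DR}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\MR}{\mathcal{M}_{\mathcal{R},\alpha}}

\begin{document}

\title[On the multilinear fractional strong maximal operator]
{A short proof of the two-weight theorem for the multilinear
fractional strong maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multilinear fractional strong maximal operator; two-weight
inequalities; dyadic reverse doubling condition; Carleson embedding}

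\begin{abstract}
In this paper, we give a short proof of the theorem of Cao, Xue and Yabuta
that characterizes the two-weight inequalities for the multilinear
fractional strong maximal operator $\MR$ under the dyadic reverse doubling
condition. We observe that, after a negligible part of each is deleted, any
$N$ dyadic rectangles overlap at most $C(1+\log N)^n$ times. The Carleson
embedding theorem for dyadic rectangles then follows from H\"older's
inequality. No maximal theorem, stopping time, Bellman function or induction
on the dimension is needed. As a consequence, we also recover the one-weight
theorem.
\end{abstract}

\maketitle

\section{Introduction}

The theory of multiple weights for multilinear maximal operators began with
the work of Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez
\cite{LOPTT}. Its fractional counterpart is due to Chen and Xue \cite{CX} and
to Moen \cite{Moen}. They studied the operator $\mathcal{M}_\alpha$ and the
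class $A_{(\vec p,q)}$ that one obtains from Definitions \ref{def:M} and
\ref{def:A} below on replacing rectangles by cubes. The basic result is the
following.

\begin{theoremA}[\cite{Moen}]
Suppose that $1<p_1,\dots,p_m<\infty$, $\frac1p=\sum_i\frac1{p_i}$,
$0<\alpha<mn$ and $\frac1q=\frac1p-\frac\alpha n>0$. The operator
$\mathcal{M}_\alpha$ maps
$L^{p_1}(\omega_1^{p_1})\times\dots\times L^{p_m}(\omega_m^{p_m})$ boundedly
into $L^q((\omega_1\cdots\omega_m)^q)$ exactly when
$\vec\omega\in A_{(\vec p,q)}$.
\end{theoremA}

Rectangles are harder to handle, because two dyadic rectangles can meet
without being nested. The classical results on the strong maximal function
are those of Jessen, Marcinkiewicz and Zygmund \cite{JMZ} and of C\'ordoba
and Fefferman \cite{CF}. Its multilinear version was studied by Grafakos,
Liu, P\'erez and Torres \cite{GLPT}. For the linear fractional operator,
Kokilashvili and Meskhi \cite{KM} obtained two-weight estimates in which one
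weight is of product type.

In 2015, Cao, Xue and Yabuta \cite{CXY} introduced the multilinear fractional
strong maximal operator $\MR$ and characterized its two-weight inequalities
under a dyadic reverse doubling condition, with no product structure assumed.
The difficulty of their theorem lies in the following Carleson embedding,
in which $\DR$ is the family of all dyadic rectangles.

\begin{theoremB}[\cite{CXY,CXYc,TY}]
If $1<r<s<\infty$ and $\sigma=\omega^{1-r'}$ satisfies the dyadic reverse
doubling condition, then
\[
\sum_{R\in\DR}\Big(\sigma(R)^{-1/r'}\int_R|f|\,dx\Big)^s
\le C\|f\|_{L^r(\omega)}^s .
\]
\end{theoremB}

The argument in \cite{CXY} follows the Bellman function proof of Tachizawa
\cite{Tachizawa} for cubes. It reaches only rectangles of one fixed
eccentricity, and its authors repaired this gap in the corrigendum
\cite{CXYc}. The simplest earlier proof that we know is that of Tanaka and
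Yabuta \cite[Lemmas 2.1 and 2.2]{TY}, who work with a testing condition
implied by reverse doubling. They first prove the one-parameter embedding by
means of principal cubes and the weighted dyadic maximal theorem. Next they
transfer the testing condition to the marginals of $\sigma$ and, by Lebesgue's
differentiation theorem, to almost every slice of $\sigma$. Finally they
induct on the dimension with the help of Minkowski's integral inequality.
This iteration is also the basis of the later work of Sawyer and Wang
\cite{SW} and of Tanaka \cite{Tanaka}.

We replace all these steps by one observation. Given $N$ dyadic rectangles,
delete from each of them all the others that cover at most a fraction $N^{-C}$
of its volume. Reverse doubling makes the deleted part negligible. Two of the
remaining sets can meet only if the corresponding side lengths agree up to
a factor $N^{C}$, so the overlap is $O((1+\log N)^n)$. By H\"older's
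inequality, the $N$th largest term in Theorem B is therefore
$O\big((N^{-1}(1+\log N)^n)^{s/r}\big)$, and this is summable because $s>r$.

Several of the ideas are borrowed. Passing to large subsets with small overlap
is the idea behind the covering lemma of \cite{CF} and behind sparse families
\cite{LN}. Estimates for sums over $N$ dyadic rectangles with a loss of a power
of $\log N$ are familiar from nonlinear approximation by the multivariate Haar
system \cite{Temlyakov,Woj}. The deduction of the dyadic maximal inequality
from Theorem B is that of \cite{CXY}, and the use of tripled dyadic rectangles
is standard (see \cite[Section 5]{TY}). Our contribution is Lemma
\ref{lem:overlap} and the resulting proof of Theorem B. None of the results
cited above is used in the proofs.

The plan of the paper is as follows. Section 2 contains the definitions and the
statements. The two-weight theorem is proved in Section 3, and the one-weight
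theorem is deduced from it in Section 4. Section 5 gives an example that
clarifies the hypothesis.

\section{Definitions and main results}

Let $\cR$ be the family of bounded rectangles in $\Rn$ with nonempty interior
and sides parallel to the axes. The subfamily $\DR$ consists of all products of
$n$ dyadic intervals $[2^kl,2^k(l+1))$, $k,l\in\mathbb{Z}$. We write
$\ell_j(R)$ for the length of the $j$th side of $R$, and
$\sigma(E)=\int_E\sigma\,dx$. As usual, the weights $\omega$ and $\omega_i$ are
measurable, positive and finite almost everywhere, whereas $\nu$ may be any
nonnegative measurable function. Throughout,
\[
0<\alpha<mn,\qquad 1<p_1,\dots,p_m<\infty,\qquad
\frac1p=\frac1{p_1}+\dots+\frac1{p_m}.
\]
The following three definitions come from \cite{CXY}.

\begin{definition}[\textbf{Multilinear fractional strong maximal operator}]
\label{def:M}
For locally integrable functions $f_1,\dots,f_m$, put
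\[
\MR(\vec f)(x)=\sup_{x\in R\in\cR}|R|^{\alpha/n-m}
\prod_{i=1}^m\int_R|f_i|\,dy .
\]
Restricting the supremum to $\DR$ gives the operator $\MR^d$.
\end{definition}

\begin{definition}[\textbf{The class $A_{(\vec p,q),\cR}$}]\label{def:A}
Let $q>0$ and $\nu_{\vec\omega}=\omega_1\cdots\omega_m$. We write
$\vec\omega\in A_{(\vec p,q),\cR}$ when
\[
\sup_{R\in\cR}\Big(\frac1{|R|}\int_R\nu_{\vec\omega}^q\,dx\Big)^{1/q}
\prod_{i=1}^m\Big(\frac1{|R|}\int_R\omega_i^{-p_i'}dx\Big)^{1/p_i'}<\infty .
\]
Restricting the supremum to $\DR$ gives the class $A^d_{(\vec p,q),\cR}$.
\end{definition}

\begin{definition}[\textbf{Dyadic reverse doubling condition}]\label{def:RD}
Let $d>1$. A locally integrable function $\sigma\ge0$ belongs to $RD^{(d)}$
when
\[
d\,\sigma(I)\le\sigma(J)\quad\text{for all } I,J\in\DR
\text{ with } I\subset J,\ |I|=2^{-n}|J|.
\]
\end{definition}

\begin{remark}
The condition applies to every dyadic subrectangle of relative volume
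$2^{-n}$, whatever its shape. Section 5 shows that Theorem \ref{thm:two}
becomes false if the condition is imposed only on those obtained by halving
every side of $J$.
\end{remark}

We shall prove the two main results of \cite{CXY}.

\begin{theorem}[\textbf{Two-weight estimates for $\MR$}]\label{thm:two}
Let $p<q<\infty$. Suppose that each $\sigma_i=\omega_i^{1-p_i'}$ satisfies the
dyadic reverse doubling condition, and let $\nu$ be arbitrary. Then the
following are equivalent:
\begin{gather}
A:=\sup_{R\in\cR}|R|^{\frac\alpha n+\frac1q-\frac1p}
\Big(\frac{\nu(R)}{|R|}\Big)^{1/q}
\prod_{i=1}^m\Big(\frac{\sigma_i(R)}{|R|}\Big)^{1/p_i'}<\infty;
\label{eq:cond}\\
\|\MR(\vec f)\|_{L^{q,\infty}(\nu)}\le C\prod_{i=1}^m\|f_i\|_{L^{p_i}(\omega_i)}
\quad\text{for all }\vec f;\label{eq:weak}\\
\|\MR(\vec f)\|_{L^{q}(\nu)}\le C\prod_{i=1}^m\|f_i\|_{L^{p_i}(\omega_i)}
\quad\text{for all }\vec f.\label{eq:strong}
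\end{gather}
The same is true for $\MR^d$, with the supremum in \eqref{eq:cond} taken over
$\DR$.
\end{theorem}

\begin{theorem}[\textbf{One-weight estimates for $\MR$}]\label{thm:one}
Let $\frac1q=\frac1p-\frac\alpha n>0$. Then $\vec\omega\in A_{(\vec p,q),\cR}$
is equivalent to the boundedness of $\MR$ from
$L^{p_1}(\omega_1^{p_1})\times\dots\times L^{p_m}(\omega_m^{p_m})$ to
$L^{q,\infty}(\nu_{\vec\omega}^q)$, and also to its boundedness from the same
space to $L^{q}(\nu_{\vec\omega}^q)$. The same is true for $\MR^d$ and
$A^d_{(\vec p,q),\cR}$.
\end{theorem}

\section{Proof of Theorem \ref{thm:two}}

We begin with the geometric observation.

\begin{lemma}\label{lem:overlap}
Let $\sigma\in RD^{(d)}$, let $\cF$ be a family of $N$ dyadic rectangles, and
let $L\ge1$ be an integer. There are measurable sets $E_R\subset R$,
$R\in\cF$, such that
\[
\sigma(R\setminus E_R)\le Nd^{-L}\sigma(R)\qquad\text{and}\qquad
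\sum_{R\in\cF}\chi_{E_R}\le(nL)^n .
\]
\end{lemma}

\begin{proof}
Put
\[
E_R=R\setminus\bigcup\big\{S\in\cF:\ |R\cap S|\le2^{-nL}|R|\big\}.
\]
If one of the deleted rectangles $S$ meets $R$, then $R\cap S$ is a dyadic
rectangle, obtained from $R$ by halving a side at least $nL$ times in
succession. Every $n$ halvings divide the $\sigma$-measure by at least $d$, so
$\sigma(R\cap S)\le d^{-L}\sigma(R)$. Summing over $S$ gives the first
inequality.

If $x\in E_R\cap E_S$, then $S$ was not deleted from $R$. Hence
\[
\frac{\ell_j(S)}{\ell_j(R)}\ge\frac{|R\cap S|}{|R|}>2^{-nL},
\qquad j=1,\dots,n,
\]
and the same holds with $R$ and $S$ interchanged. Thus, among the rectangles
$R$ with $x\in E_R$, each $\ell_j(R)$ takes at most $nL$ values. A dyadic
rectangle containing $x$ is determined by its side lengths, so there are at
most $(nL)^n$ such $R$.
\end{proof}

The next lemma is Theorem B.

\begin{lemma}[Carleson embedding for dyadic rectangles]\label{lem:carleson}
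Let $1<r<s<\infty$, $\sigma=\omega^{1-r'}\in RD^{(d)}$ and
$\|f\|_{L^r(\omega)}=1$. Then the numbers
$a_R=\sigma(R)^{-1/r'}\int_R|f|\,dx$ satisfy
\[
\sum_{R\in\DR}a_R^s\le C(n,r,s,d).
\]
\end{lemma}

\begin{proof}
Let $\cF$ be any family of $N$ dyadic rectangles. Apply Lemma
\ref{lem:overlap} with $L=1+\lfloor r'\log_dN\rfloor$, so that
$(Nd^{-L})^{1/r'}\le N^{-1/r}$. H\"older's inequality on $E_R$ and on
$R\setminus E_R$ gives
\[
a_R\le\Big(\int_{E_R}|f|^r\omega\,dx\Big)^{1/r}
+\Big(\frac{\sigma(R\setminus E_R)}{\sigma(R)}\Big)^{1/r'}
\le\Big(\int_{E_R}|f|^r\omega\,dx\Big)^{1/r}+N^{-1/r}.
\]
Raising this to the power $r$ and using the bound on the overlap, we get
\begin{equation}\label{eq:log}
\sum_{R\in\cF}a_R^r\le2^r\big((nL)^n+1\big)\le C(1+\log N)^n .
\end{equation}

Now list any finite set of dyadic rectangles so that
$a_{R_1}\ge a_{R_2}\ge\cdots$. Applied to $R_1,\dots,R_N$, inequality
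\eqref{eq:log} yields $Na_{R_N}^r\le C(1+\log N)^n$. Consequently,
\[
\sum_Na_{R_N}^s\le C\sum_{N=1}^\infty\Big(\frac{(1+\log N)^n}{N}\Big)^{s/r}.
\]
The last series converges since $s>r$, and it does not depend on the finite
set.
\end{proof}

\begin{remark}
The power of the logarithm in \eqref{eq:log} is optimal. Take $\omega=1$ and
$f=\chi_{[0,1)^n}$, and let $\cF$ consist of the dyadic rectangles in
$[0,1)^n$ with all sides at least $2^{-K}$. Then $N=(2^{K+1}-1)^n$ and
$\sum_{\cF}a_R^r=\sum_{\cF}|R|=(K+1)^n$. In particular, Lemma
\ref{lem:carleson} fails for $s=r$.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:two}}]
Since $\sum_i1/p_i'=m-1/p$, we have
\[
A=\sup_R|R|^{\alpha/n-m}\nu(R)^{1/q}\prod_{i=1}^m\sigma_i(R)^{1/p_i'} .
\]
Chebyshev's inequality shows that \eqref{eq:strong} implies \eqref{eq:weak}.
Two implications remain.

\medskip\noindent
(I) \emph{\eqref{eq:weak} implies \eqref{eq:cond}.}
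Fix $R$ and $k>0$, and take $f_i=\min(\sigma_i,k)\chi_R$. Then
$f_i^{p_i}\omega_i\le f_i$, and
$\MR(\vec f)\ge|R|^{\alpha/n-m}\prod_i\int f_i$ on $R$. So \eqref{eq:weak}
gives
\[
|R|^{\alpha/n-m}\nu(R)^{1/q}\prod_{i=1}^m\int f_i\,dx
\le C\prod_{i=1}^m\Big(\int f_i\,dx\Big)^{1/p_i}.
\]
Divide by the product on the right and let $k\to\infty$ to obtain $A\le C$.
The same argument applies to $\MR^d$ and $R\in\DR$. This step uses neither
reverse doubling nor the local integrability of $\sigma_i$.

\medskip\noindent
(II) \emph{\eqref{eq:cond} implies \eqref{eq:strong}.}
Normalize so that $\|f_i\|_{L^{p_i}(\omega_i)}=1$, and set
\[
a_i(R)=\sigma_i(R)^{-1/p_i'}\int_R|f_i|\,dx\quad(R\in\cR),
\qquad q_i=\frac{qp_i}{p}.
\]
Then $\sum_iq/q_i=1$ and $q_i>p_i$. By Lemma \ref{lem:carleson},
$\sum_{R\in\DR}a_i(R)^{q_i}\le C$.

\medskip\noindent
\textbf{$\bullet$ Estimate for $\MR^d$.}
Bound the supremum by a sum, and apply the dyadic form of \eqref{eq:cond} and
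then H\"older's inequality:
\begin{equation}\label{eq:sum}
\begin{aligned}
\int_{\Rn}\MR^d(\vec f)^q\,\nu\,dx
&\le\sum_{R\in\DR}\nu(R)
\Big(|R|^{\alpha/n-m}\prod_{i=1}^m\int_R|f_i|\,dx\Big)^q\\
&\le A^q\sum_{R\in\DR}\prod_{i=1}^ma_i(R)^q\\
&\le A^q\prod_{i=1}^m\Big(\sum_{R\in\DR}a_i(R)^{q_i}\Big)^{q/q_i}\le CA^q .
\end{aligned}
\end{equation}

\medskip\noindent
\textbf{$\bullet$ Estimate for $\MR$.}
Given $x\in P\in\cR$, let $R$ be the dyadic rectangle containing $x$ with
$\ell_j(P)\le\ell_j(R)<2\ell_j(P)$ for all $j$. Its concentric triple $3R$
satisfies $P\subset3R$ and $|3R|\le6^n|P|$. Hence
\[
\MR(\vec f)(x)\le6^{mn-\alpha}\sup_{x\in R\in\DR}
|3R|^{\alpha/n-m}\prod_{i=1}^m\int_{3R}|f_i|\,dy .
\]
We can therefore repeat \eqref{eq:sum} with $3R$ in place of $R$ in each
summand, provided that $\sum_{R\in\DR}a_i(3R)^{q_i}\le C$. To see this, tile
$3R$ by $3^n$ dyadic translates $S$ of $R$. Since
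$\sigma_i(S)\le\sigma_i(3R)$, we have $a_i(3R)\le\sum_Sa_i(S)$. Each $S\in\DR$
occurs in exactly $3^n$ of these tilings, so
\[
\sum_{R\in\DR}a_i(3R)^{q_i}\le3^{nq_i}\sum_{S\in\DR}a_i(S)^{q_i}\le C .
\]
Thus $\|\MR(\vec f)\|_{L^q(\nu)}\le CA$, which is \eqref{eq:strong}.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}

In the one-weight case reverse doubling is automatic. It is deduced in
\cite{CXY} from properties of Muckenhoupt classes, but one application of
H\"older's inequality is enough.

\begin{proposition}\label{prop:RD}
If $\vec\omega\in A^d_{(\vec p,q),\cR}$, then each $\sigma_i=\omega_i^{-p_i'}$
satisfies the dyadic reverse doubling condition.
\end{proposition}

\begin{proof}
Put $w=\nu_{\vec\omega}^q$, $\gamma=\frac1q+\sum_i\frac1{p_i'}$ and
$\Phi(E)=w(E)^{1/q}\prod_i\sigma_i(E)^{1/p_i'}$. By hypothesis there is
$B\ge1$ with $\Phi(J)\le B|J|^\gamma$ for all $J\in\DR$. Every factor of
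$\Phi(J)$ is positive, so every factor is finite, and each $\sigma_i$ is
locally integrable. Since $w^{1/q}\prod_i\sigma_i^{1/p_i'}=1$ almost
everywhere, H\"older's inequality with exponents
$q\gamma,p_1'\gamma,\dots,p_m'\gamma$ gives $|E|^\gamma\le\Phi(E)$ for every
measurable set $E$.

Let $I\subset J$ be as in Definition \ref{def:RD}, and take $E=J\setminus I$.
Then
\[
\Big(\frac{|J|}2\Big)^\gamma\le\Phi(E)
\le\Big(\frac{\sigma_i(E)}{\sigma_i(J)}\Big)^{1/p_i'}\Phi(J)
\le\Big(\frac{\sigma_i(E)}{\sigma_i(J)}\Big)^{1/p_i'}B|J|^\gamma .
\]
Therefore $\sigma_i(I)\le\big(1-(2^\gamma B)^{-p_i'}\big)\sigma_i(J)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:one}}]
For the weights $\omega_1^{p_1},\dots,\omega_m^{p_m}$ and
$\nu=\nu_{\vec\omega}^q$, condition \eqref{eq:cond} says precisely that
$\vec\omega\in A_{(\vec p,q),\cR}$. If it holds, then Proposition
\ref{prop:RD} and Theorem \ref{thm:two} give the strong estimate, and hence the
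weak one. Conversely, the weak estimate implies \eqref{eq:cond} by step (I) of
Section 3. The dyadic case is identical.
\end{proof}

\section{An example on the dyadic reverse doubling condition}

This section is not needed for the proofs above. It shows that Theorem
\ref{thm:two} fails if Definition \ref{def:RD} is weakened to cover only the
subrectangles obtained by halving every side. Take $n=2$, $m=1$, $p=2$, $q=4$,
$\alpha=\frac12$, and
\[
\omega(x)=\nu(x)=(1+|x_2|)^2,\qquad\sigma(x)=(1+|x_2|)^{-2}.
\]
The weight $\sigma$ is taken from \cite[Section 3]{CXY2}. As noted there,
$2\sigma(I)\le\sigma(J)$ when $I$ comes from $J$ by halving both sides, because
$\sigma$ does not depend on $x_1$.

For $R\in\cR$, let $T=\sup_{x\in R}(1+|x_2|)$. The average of $\nu$ over $R$ is
at most $T^2$. The average of $(1+t)^{-2}$ over $[a,b]\subset[0,\infty)$ equals
$(1+a)^{-1}(1+b)^{-1}$, so by symmetry the average of $\sigma$ over $R$ is at
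most $2/T$. Hence \eqref{eq:cond} holds with $A\le\sqrt2$.

On the other hand, $f=\chi_{[0,1]^2}$ belongs to $L^2(\omega)$, and the
rectangle $[0,1]\times[0,x_2]$ shows that $\MR(f)(x)\ge x_2^{-3/4}$ on
$[0,1]\times(1,\infty)$. It follows that
\[
\|\MR(f)\|_{L^4(\nu)}^4\ge\int_1^\infty t^{-3}(1+t)^2\,dt=\infty,
\]
so \eqref{eq:strong} fails.

\end{document}
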